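\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DF}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{BV functions on fractal spaces: a De Giorgi--Federer theorem and locality without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Korevaar--Schoen class of BV functions that Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev introduced on Dirichlet spaces with sub-Gaussian heat kernel estimates. We prove that the perimeter of an arbitrary measurable set is comparable to the Hausdorff measure of its measure-theoretic boundary, in the appropriate fractional codimension. Their weak Bakry--\'Emery hypothesis is replaced by a metric lower bound on the size of cuts, which it implies and which makes sense on any doubling space. We obtain Poincar\'e and trace inequalities and identify all BV measures up to constants. When BV cutoff functions exist, the cut condition is necessary and sufficient for locality on balls. Heat kernel estimates alone do not imply locality. We also prove the conjecture that non-constant continuous functions on the Sierpinski gasket have infinite variation.
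\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine the sets of finite perimeter in the theory of BV functions on fractal spaces developed in \cite{ABCRST3}, and we weaken the hypotheses of that theory. In $\mathbb R^n$ the theorems of De Giorgi and Federer identify the perimeter of a set with the $(n-1)$-dimensional measure of its measure-theoretic boundary. We prove an analogue for spaces in which boundaries have a codimension $\lambda>1$ and Lipschitz functions need not have finite variation.

Section~\ref{S:prelim} fixes the notation. Section~\ref{S:cut} introduces our hypothesis and derives it from the weak Bakry--\'Emery condition. The main results are proved in Section~\ref{S:BV}, and Section~\ref{S:examples} contains examples and a counterexample.

\subsection*{BV functions on fractal spaces}

Let $(X,d,\mu)$ be a metric measure space and $\lambda>0$. Put
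\[
\M_rf(x)=\frac{1}{r^\lambda\mu(B(x,r))}\int_{B(x,r)}|f(x)-f(y)|\,d\mu(y),\qquad
\Var(f)=\liminf_{r\to0^+}\int_X\M_rf\,d\mu .
\]
The Korevaar--Schoen space $KS^{\lambda,1}(X)$ consists of the $f\in L^1(X,\mu)$ for which the corresponding upper limit is finite. The critical exponent $\lambda_1^\#$ is the supremum of the $\lambda$ for which this space contains a non-constant function. In \cite{ABCRST3} the class $BV(X)$ is defined as $KS^{\lambda,1}(X)$ with $\lambda=\lambda_1^\#$, and the perimeter as $P(E)=\Var(\one_E)$. It is assumed there that $X$ is Ahlfors $d_H$-regular, that it carries a heat semigroup $P_t$ with sub-Gaussian bounds and walk dimension $d_W$, and that the weak Bakry--\'Emery condition $wBE(\kappa)$,
\begin{equation}\label{eq:wBE}
|P_tg(x)-P_tg(y)|\le C\,d(x,y)^\kappa\, t^{-\kappa/d_W}\|g\|_\infty ,
\end{equation}
holds with $\kappa=d_W-\lambda_1^\#$. The central result is the locality property \cite[Theorem 4.9]{ABCRST3},
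\begin{equation}\label{eq:locality}
\sup_{r>0}\int_X\M_rf\,d\mu\le C\,\Var(f).
\end{equation}
It leads to a co-area estimate and to global Sobolev inequalities. The same paper bounds $P(E)$ from above by a Minkowski content. It also shows that the BV measures of a bounded $f\in BV(X)$, that is, the vague limit points of $\M_rf\,d\mu$, are mutually equivalent. It identifies neither these measures nor the sets of finite perimeter.

The weak Bakry--\'Emery method has since been extended to other scale functions \cite{AB25} and to graphs \cite{ABC26}. Baudoin and Chen \cite{BC} proved $L^1$ Poincar\'e inequalities on cells of nested fractals and on balls of the Vicsek set. Baudoin, Chen and Yang \cite{BCY} studied BV on local trees. Alonso Ruiz and Baudoin \cite{AB22} showed that BV measures need not be unique, so that one can hope to identify them only up to constants.

The closest results on the structure of the perimeter concern $\lambda=1$ and doubling spaces with a $1$-Poincar\'e inequality. There Ambrosio \cite{Amb} represented the perimeter through the codimension one Hausdorff measure and proved lower density bounds. Lahti \cite{La1,La2} proved Federer's converse, and then strengthened it by using only points at which the set and its complement have lower density at least a fixed constant. These proofs use Lipschitz cutoff functions and, in Lahti's work, potential theory for $p=1$. The hypotheses of \cite{ABCRST3} do not supply cutoff functions of finite variation, and our proof uses none.

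\subsection*{The cut condition}

Let $X$ be complete and $\mu$ doubling. Denote by $\Hc$ the Hausdorff measure of codimension $\lambda$, built from the gauge $h(B(x,r))=\mu(B(x,r))/r^\lambda$, and by $\Hc_r$ its content at scale $r$. If $\mu$ is Ahlfors $d_H$-regular and $\lambda\le d_H$, then $\Hc$ is comparable to the Hausdorff measure of dimension $d_H-\lambda$. Our hypothesis $\Cut(\lambda)$ requires that
\[
\Hc_r(\partial F\cap\Lambda B)\ge c\,h(B)
\]
whenever $F$ and its complement each fill a definite fraction of a ball $B$ of radius $r$. Here $\partial F$ is the \emph{topological} boundary. For $\lambda=1$, lower bounds on separating sets are known to characterize the $1$-Poincar\'e inequality, see \cite{CC}.

Theorem~\ref{T:wBE} shows that $wBE(\kappa)$ implies $\Cut(d_W-\kappa)$. Thus \emph{the results below apply, with $\lambda=\lambda_1^\#$, under the hypotheses of \cite{ABCRST3}}.

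\subsection*{Main results under the cut condition}

Let $\partial^*E$ be the measure-theoretic boundary of $E$. Let $\Sigma_\gamma E$ be the set of $x$ such that $E$ and its complement each fill at least a fraction $\gamma$ of every sufficiently small ball centered at $x$. Under $\Cut(\lambda)$ there are constants $\gamma>0$ and $A\ge1$ for which the following hold.

\begin{enumerate}
\item \underline{De Giorgi--Federer theorem} (Theorem~\ref{T:DGF}): For every measurable set $E$,
\[
P(E)\simeq\Hc(\partial^*E)=\Hc(\Sigma_\gamma E).
\]
If one of these quantities is finite, then so are the others.

\item \underline{Locality and co-area formula} (Theorems~\ref{T:local} and~\ref{T:DGF}): For every $f\in L^1_{loc}(X,\mu)$,
\[
\sup_{r>0}\int_X\M_rf\,d\mu\simeq\Var(f)\simeq\|Df\|(X),\qquad
\|Df\|(U)=\int_{\mathbb R}\Hc(\partial^*\{f>t\}\cap U)\,dt .
\]
Locality also holds on balls, in the form \eqref{eq:locball} below.

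\item \underline{Poincar\'e inequality} (Theorem~\ref{T:PI}): For every ball $B$ of radius $r$,
\[
\int_B|f-f_B|\,d\mu\le Cr^\lambda\|Df\|(AB).
\]

\item \underline{Trace inequality} (Theorem~\ref{T:trace}): On Ahlfors regular spaces the Sobolev embedding into $L^q$, $q\ge1$, holds for every measure $m$ with $m(B(x,r))\le r^{q(d_H-\lambda)}$.

\item \underline{BV measures} (Theorem~\ref{T:measures}): Every BV measure of every $f\in BV(X)$ is comparable to $\|Df\|$. If $X$ is geodesic and $\lambda>1$, it is singular with respect to $\mu$.
\end{enumerate}

All of these rest on Theorem~\ref{T:key}, which finds a set of large content on which $E$ and its complement have density bounded below at all scales simultaneously.

Some hypothesis is needed. Theorem~\ref{T:counter} gives a space with sub-Gaussian heat kernel bounds on which $BV(X)$ is dense in $L^1$, but \eqref{eq:locality} and the isoperimetric inequality fail. On spaces with BV cutoff functions, $\Cut(\lambda)$ is equivalent to locality on balls (Proposition~\ref{P:nec}). We do not know whether this equivalence holds without cutoff functions.

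\subsection*{Main examples}

On a nested fractal, $P(E)$ is comparable to the number of points of $\partial^*E$. We deduce that non-constant continuous BV functions exist exactly when there are uncountably many local cut points (Theorem~\ref{T:fractional}). This proves \cite[Conjecture 5.3(2)]{ABCRST3} for the Sierpinski gasket and determines the other nested fractals to which it applies. On the $n$-fold product of a nested fractal of dimension $d_H$, the perimeter is comparable to the $(n-1)d_H$-dimensional measure of $\partial^*E$. Our results also apply to the standard Sierpinski carpet, where the cut condition can be checked by hand.

\subsection*{Conventions}

The letters $c,C$ stand for positive constants that depend only on the constants in the hypotheses, and $a\simeq b$ means $cb\le a\le Cb$. Balls are open and have a prescribed center and radius. We write $aB(x,r)=B(x,ar)$ and $E_t=\{f>t\}$, and $f_B$ is the mean of $f$ over $B$.

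\section{Preliminaries}\label{S:prelim}

\subsection{Doubling spaces and Hausdorff content}

Throughout, $(X,d)$ is complete and $\mu$ is a Borel measure with $0<\mu(2B)\le D\mu(B)<\infty$ for all balls, where $D\ge2$. Closed bounded sets are then compact. We use the Lebesgue differentiation theorem and the basic covering lemmas freely, see \cite{Hei}.

Fix $\lambda>0$ and write $BV(X)=KS^{\lambda,1}(X)$. For open $U$ put $\Var(f;U)=\liminf_{r\to0^+}\int_U\M_rf\,d\mu$. For $0<R\le\infty$ let
\[
\Hc_R(Z)=\inf\Bigl\{\sum_ih(B_i):Z\subset\bigcup_iB_i,\ \text{each $B_i$ has radius at most }R\Bigr\}.
\]
Then $\Hc=\lim_{R\to0^+}\Hc_R$ is a Borel outer measure. For $a\ge1$ one has
\begin{equation}\label{eq:content}
\mu(Z)\le R^\lambda\Hc_R(Z),\qquad\Hc_R(Z)\le C_a\Hc_{aR}(Z).
\end{equation}
With $Q=\log_2D$, doubling gives
\begin{equation}\label{eq:doubling}
\frac{h(B(y,u))}{h(B(x,t))}\ge\frac{\mu(B(y,u))}{\mu(B(x,t))}\ge c_0\Bigl(\frac ut\Bigr)^Q\qquad\text{for }y\in B(x,t),\ u\le t .
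\end{equation}
Given a finite measure $\nu$, call a ball $B$ \emph{$\nu$-heavy} if $\nu(B)\ge h(B)$. By the $5r$-covering lemma,
\begin{equation}\label{eq:weak}
\Hc_R\Bigl(\bigcup\{B:B\text{ is $\nu$-heavy, of radius at most }R\}\Bigr)\le C\nu(X).
\end{equation}

\subsection{Measure-theoretic boundaries}

For a measurable set $E$ and a ball $B=B(x,t)$ write
\[
\theta_E(x,t)=\frac{\mu(E\cap B)}{\mu(B)},\qquad b_E(B)=b_E(x,t)=\min\{\theta_E(x,t),1-\theta_E(x,t)\}.
\]
Let $E^*=\{x:\limsup_{t\to0^+}\theta_E(x,t)>0\}$ and $\partial^*E=E^*\cap(X\setminus E)^*$. For $\gamma>0$ the \emph{strong boundary} is
\[
\Sigma_\gamma E=\bigcup_{n\ge1}\Sigma_\gamma^nE\subset\partial^*E,\qquad
\Sigma^n_\gamma E=\{x:b_E(x,t)\ge\gamma\text{ for all }t<1/n\}.
\]
By doubling,
\begin{equation}\label{eq:compare}
b_E(B')\ge c_a\,b_E(B)\qquad\text{if }B\subset B'\subset aB .
\end{equation}
We call $B$ \emph{balanced} (for $E$) if $b_E(B)\ge b_0:=1/(2D^2)$.

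\begin{lemma}\label{L:balanced}\
\begin{enumerate}
\item If $1/2$ lies between $\theta_E(x,t/2)$ and $\theta_E(x,t)$, then $B(x,t)$ is balanced.
\item If $E$ has density one at $x$ and $\theta_E(x,R)\le1-b_0$, then $B(x,t)$ is balanced for some $t\le R$.
\item If $x\in\partial^*E$, then $\limsup_{t\to0^+}b_E(x,t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from doubling. For the second, take $t=R$ if $\theta_E(x,R)\ge1/2$. Otherwise halve the radius until the density reaches $1/2$, and use the first claim. Finally, if $b_E(x,t)\to0$, then by the first claim the sign of $\theta_E(x,2^{-j})-1/2$ is eventually constant. Hence $E$ or its complement has density zero at $x$.
\end{proof}

\begin{lemma}\label{L:meas}
The sets $\Sigma_\gamma^nE$ are closed. For $f\in L^1_{loc}(X,\mu)$ and $U$ open, the function $t\mapsto\Hc(\Sigma_\gamma E_t\cap U)$ is Borel.
\end{lemma}

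\begin{proof}
Suppose that $\one_{F_k}\to\one_E$ a.e., that $y_k\in\Sigma^n_\gamma F_k$, and that $y_k\to y$. Dominated convergence gives $b_E(y,r)\ge\gamma$ for all but countably many $r<1/n$. By left continuity this holds for all $r<1/n$, so $y\in\Sigma_\gamma^nE$. Taking $F_k=E$ proves closedness.

Now let $K$ be compact and let $\mu(\{f=t\})=0$, which excludes only countably many $t$. By the above, any open cover of $\Sigma^n_\gamma E_t\cap K$ also covers $\Sigma^n_\gamma E_{t'}\cap K$ for $t'$ near $t$. So $t'\mapsto\Hc_R(\Sigma^n_\gamma E_{t'}\cap K)$ is upper semicontinuous at $t$. Let $R\to0$, $n\to\infty$ and $K\uparrow U$.
\end{proof}

\subsection{Dirichlet spaces with sub-Gaussian heat kernel estimates}

We say that $X$ is Ahlfors $d_H$-regular if $\mu(B(x,r))\simeq r^{d_H}$ for all $x$ and all $r>0$. A \emph{sub-Gaussian Dirichlet space} is such a space together with a regular strongly local Dirichlet form $(\DF,\mathcal F)$ whose heat kernel is continuous and is bounded above and below by expressions of the form
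\begin{equation}\label{eq:HK}
Ct^{-d_H/d_W}\exp\Bigl(-c\bigl(d(x,y)^{d_W}/t\bigr)^{1/(d_W-1)}\Bigr),\qquad t>0,
\end{equation}
where $d_W>2$. These are the standing assumptions of \cite{ABCRST3}. They imply $P_t1=1$.

We write $L$ for the generator and $\Gamma(u,v)$ for the energy measures, so that $\DF(u,v)=\Gamma(u,v)(X)$. These measures are strongly local and satisfy the Leibniz rule and the Cauchy--Schwarz inequality \cite[Section 3.2]{FOT}. For $0<\kappa<d_W$, the condition $wBE(\kappa)$ means that \eqref{eq:wBE} holds for all $t>0$, $x,y\in X$ and $g\in L^\infty(X,\mu)$.

\section{The cut condition}\label{S:cut}

\subsection{Definition of $\Cut(\lambda)$}

\begin{definition}
We say that $X$ satisfies $\Cut(\lambda)$ if for every $b>0$ there are $c>0$ and $\Lambda\ge1$ such that
\[
\Hc_r(\partial F\cap\Lambda B)\ge c\,h(B)
\]
for every ball $B$ of radius $r$ and every Borel set $F$ with $b_F(B)\ge b$.
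\end{definition}

\begin{proposition}\label{P:product}
If $X$ and $X'$ satisfy $\Cut(\lambda)$, then so does $X\times X'$ with the maximum metric and the product measure.
\end{proposition}

\begin{proof}
Let $b_F(B\times B')\ge b$. The mean of $|\one_F(z)-\one_F(z')|$ over $z,z'\in B\times B'$ is at least $b$. Changing one coordinate at a time, and exchanging the factors if necessary, we find that the slices $F^y=\{x:(x,y)\in F\}$ satisfy $b_{F^y}(B)\ge b/8$ for a proportion at least $b/8$ of the points $y\in B'$. Let $\Lambda$ be the larger of the constants of $X$ and $X'$ for $b/8$. Let balls $B_i\times B_i'$ of radius at most $r$ cover $\partial F\cap\Lambda(B\times B')$. For such $y$ the balls $B_i$ with $y\in B_i'$ cover $\partial(F^y)\cap\Lambda B$, so $\sum_ih(B_i)\one_{B_i'}(y)\ge c\,h(B)$. Now integrate in $y$.
\end{proof}

\subsection{The weak Bakry--\'Emery condition implies the cut condition}

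\begin{theorem}\label{T:wBE}
A sub-Gaussian Dirichlet space that satisfies $wBE(\kappa)$ satisfies $\Cut(\lambda)$ with $\lambda=d_W-\kappa$.
\end{theorem}

The idea is to send a unit current from $F\cap B$ to $B\setminus F$. The following lemma, stated under the same assumptions, bounds the part of the current that crosses a given ball.

\begin{lemma}\label{L:flux}
For every ball $B$ of radius $\rho$ there is a continuous $\varphi_B\in\mathcal F$ with $\one_B\le\varphi_B\le\one_{2B}$ such that, for every bounded continuous $u$ in the domain of $L$,
\[
|\Gamma(\varphi_B,u)|(X)\le C\rho^{d_H-d_W}\Bigl(\operatorname*{osc}_{7B}u+\rho^{d_W}\|Lu\|_{L^\infty(7B)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v=P_t\one_{\frac32B}$ with $t=(\ve\rho)^{d_W}$. This function is continuous. For a small constant $\ve$, the heat kernel upper bound and $P_t1=1$ give $v\ge3/4$ on $B$ and $v\le1/4$ off $2B$. By the spectral theorem $\DF(v,v)\le\mu(2B)/t$. Hence $\varphi_B=\min\{1,(2v-\frac12)_+\}$ lies between $\one_B$ and $\one_{2B}$ and has energy at most $C\rho^{d_H-d_W}$.

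Put $\zeta=\varphi_{3B}$, $a=\operatorname{osc}_{7B}u$ and $\ell=\|Lu\|_{L^\infty(7B)}$. Let $w=u-u(x)$, where $x$ is the center of $B$. Then
\begin{align*}
\int\zeta^2\,d\Gamma(u,u)&=-\int\zeta^2w\,Lu\,d\mu-2\int\zeta w\,d\Gamma(u,\zeta)\\
&\le C\rho^{d_H}a\ell+\frac12\int\zeta^2\,d\Gamma(u,u)+2a^2\DF(\zeta,\zeta).
\end{align*}
Thus $\Gamma(u,u)(3B)\le C\rho^{d_H-d_W}(a+\rho^{d_W}\ell)^2$. Since $\Gamma(\varphi_B,u)$ is carried by $3B$, the Cauchy--Schwarz inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wBE}]
Let $B=B(x_0,r)$ and $b_F(B)\ge b$. Constants may depend on $b$. Define
\[
g=\frac{\one_{F\cap B}}{\mu(F\cap B)}-\frac{\one_{B\setminus F}}{\mu(B\setminus F)},\qquad
u=\int_0^TP_\tau g\,d\tau,\qquad T=(Nr)^{d_W}.
\]
Then $\int g\,d\mu=0$, $\|g\|_1=2$, $\|g\|_\infty\le Cr^{-d_H}$ and $Lu=P_Tg-g$. If $\|v\|_\infty\le1$, then \eqref{eq:wBE} gives
\[
\int v\,P_Tg\,d\mu=\int g\,\bigl(P_Tv-P_Tv(x_0)\bigr)\,d\mu\le CN^{-\kappa}.
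\]
We fix $N$ so that $\|P_Tg\|_1\le1/4$. Integrating \eqref{eq:wBE} in time gives $|u(x)-u(y)|\le Cd(x,y)^\kappa r^{\lambda-d_H}$. Also $\|Lu\|_\infty\le Cr^{-d_H}$. By Lemma~\ref{L:flux}, every ball $B'$ of radius $\rho\le r$ therefore satisfies
\begin{equation}\label{eq:near}
|\Gamma(\varphi_{B'},u)|(X)\le C(\rho/r)^{d_H-\lambda}\le C\,h(B')/h(B).
\end{equation}

Let $R=Mr$ with $M\ge10$. Cover the sphere $\{d(x_0,\cdot)=R\}$ by at most $C$ balls of radius $R/10$ centered on it, and call them the far balls. If $B'$ is a far ball, $x\in7B'$ and $y\in B$, then $d(x,y)\ge R/5$, so $p_\tau(x,y)\le C\tau R^{-d_H-d_W}$. Hence on $7B'$ we have $|Lu|\le CTR^{-d_H-d_W}$ and $|u|\le CT^2R^{-d_H-d_W}$. By Lemma~\ref{L:flux} we can fix $M$ so that
\begin{equation}\label{eq:far}
\sum_{B'\text{ far}}|\Gamma(\varphi_{B'},u)|(X)\le C\bigl((N/M)^{d_W}+(N/M)^{2d_W}\bigr)\le\tfrac14 .
\end{equation}

Let balls $B_i$ of radius at most $r$ cover $\partial F\cap2MB$, and put $\Theta=\sum_ih(B_i)/h(B)$. Let $F'=F\cap B(x_0,R)$. By compactness, finitely many $B_i$ together with the far balls cover $\partial F'$. Let $\psi$ be the product of the functions $1-\varphi_{B'}$ over this finite family, and put $f=\psi\one_{F'}$.

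Since $\psi$ vanishes near $\partial F'$, the support of $f$ is a compact subset of the interior of $F'$. By regularity $f=\chi\psi$ for some $\chi\in\mathcal F\cap C_c(X)$, so $f\in\mathcal F$. On the interior of $F'$ we have $f=\psi$. Locality, the Leibniz rule, \eqref{eq:near} and \eqref{eq:far} now give $|\DF(f,u)|\le C\Theta+1/4$.

On the other hand, the cutoff functions of the far balls vanish on $B$. Hence
\[
\DF(f,u)=\int fg\,d\mu-\int fP_Tg\,d\mu\ge1-\frac{\sum_i\mu(2B_i)}{b\,\mu(B)}-\frac14\ge\frac34-C\Theta .
\]
Therefore $\Theta\ge c$, which is the cut condition with $\Lambda=2M$.
\end{proof}

The topological Hausdorff dimension $d_{tH}$ of \cite{BBE} is the infimum of the numbers $a$ for which $X$ has a basis of open sets whose boundaries have Hausdorff dimension at most $a-1$. For carpets, the next bound appears in \cite[Section 5.1]{ABCRST3} as a consequence of a conjecture.

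\begin{corollary}
On every sub-Gaussian Dirichlet space, $wBE(\kappa)$ implies $\kappa\le d_W-d_H+d_{tH}-1$.
\end{corollary}

\begin{proof}
Every basis contains a non-empty bounded set $U$, and $b_U(B)>0$ for a large ball $B$. By Theorem~\ref{T:wBE} we have $\Hc(\partial U)>0$, so $\partial U$ has dimension at least $d_H-d_W+\kappa$.
\end{proof}

\subsection{Necessity of the cut condition}

We say that $X$ \emph{has BV cutoff functions} if for every ball $B$ there is a measurable $\varphi_B$ with $\one_B\le\varphi_B\le\one_{2B}$ and $\limsup_{\rho\to0^+}\int_X\M_\rho\varphi_B\,d\mu\le Ch(B)$.

\begin{proposition}\label{P:nec}
Suppose that $X$ has BV cutoff functions. Then $\Cut(\lambda)$ holds if and only if there are $C,A\ge1$ such that
\begin{equation}\label{eq:locball}
\int_B\M_rf\,d\mu\le C\,\Var(f;AB)
\end{equation}
for all $f\in L^1_{loc}(X,\mu)$ and all balls $B$ of radius $r$.
\end{proposition}

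\begin{proof}
Theorem~\ref{T:local} will show that $\Cut(\lambda)$ implies \eqref{eq:locball}. Conversely, assume \eqref{eq:locball}. Let $b_F(B)\ge b$, and let balls $B_i$ of radius at most $r$ cover $\partial F\cap3AB$. Keep finitely many of them that cover $\partial F\cap\overline{2AB}$, and put $f=\one_F\prod_i(1-\varphi_{B_i})$.

Let $x\in2AB$ and $d(x,y)<\rho$. If $\rho$ is small and exactly one of $x,y$ lies in $F$, then by compactness both lie in $\bigcup_iB_i$, where $f=0$. So in all cases $|f(x)-f(y)|\le\sum_i|\varphi_{B_i}(x)-\varphi_{B_i}(y)|$, and hence $\Var(f;2AB)\le C\sum_ih(B_i)$.

If $\sum_i\mu(2B_i)\ge b\mu(B)/2$, then $\sum_ih(B_i)\ge cb\,h(B)$ directly. Otherwise $f$ takes each of the values $0$ and $1$ on a fraction at least $b/2$ of $B$. Then $\int_{2B}\M_{2r}f\,d\mu\ge cb^2h(B)$, and \eqref{eq:locball} gives $\sum_ih(B_i)\ge cb^2h(B)$.
\end{proof}

\begin{remark}
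With Lipschitz functions $\varphi_{B_i}$, the same test function shows that a $1$-Poincar\'e inequality implies $\Cut(1)$. Our setting therefore includes that of \cite{Amb,La1,La2}.
\end{remark}

\section{BV class}\label{S:BV}

Throughout this section $X$ satisfies $\Cut(\lambda)$.

\subsection{Points with density bounded below at all scales}

The main step is to pass from the topological boundary to the strong boundary.

\begin{theorem}\label{T:key}
There are $\gamma,c>0$ and $A_0\ge1$ such that, for every measurable set $E$ and every balanced ball $B$ of radius $r$,
\[
\Hc_r\bigl(\{y\in A_0B:\ b_E(y,t)\ge\gamma\text{ for all }0<t\le r\}\bigr)\ge c\,h(B).
\]
\end{theorem}

We argue by induction on scales, restarting from smaller balanced balls. Lahti \cite[Section 3]{La2} uses such a restart to find one point of the strong boundary. To find a set of large content we must avoid losing a constant at each step. The first lemma provides the gain that makes this possible. Its proof is an iteration in the manner of De Giorgi, and we apply it much as in the region growing argument of Leighton and Rao \cite{LR}.

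\begin{lemma}\label{L:shell}
For every $\eta\in(0,1)$ there is $\ve\in(0,1/8]$ with the following property. Let $\nu$ be a finite Borel measure with $\eta\,\nu(B(x,t))\le h(B(x,t))$. Then there are $s\in[t/8,t/4]$ and a Borel set $S$ with $\nu(S)\le\eta\,\nu(B(x,s))$ such that $S$ contains every $\nu$-heavy ball $B(y,u)$ with
\[
u\le\ve t\quad\text{and}\quad|d(x,y)-s|\le u .
\]
\end{lemma}

\begin{proof}
Put $q_j=(c_0\eta(1+\eta)^j)^{-1/Q}$, $w_0=\ve t$ and $w_{j+1}=t\min\{\ve,q_j\}$. Since $\sum_jq_j<\infty$, we can choose $\ve$ so that $\sum_jw_j\le t/32$. Let $a_0=t/4$, $a_{j+1}=a_j-4w_j$ and $B_j=B(x,a_j)$. All $a_j$ are at least $t/8$.

Let $k$ be the first index with $\nu(B_k\setminus B_{k+1})\le\eta\,\nu(B_{k+1})$, and set $s=a_k-2w_k$ and $S=B_k\setminus B_{k+1}$. If there is no such index, set $k=\infty$, $s=\lim_ja_j$ and $S=\emptyset$. In both cases $\nu(S)\le\eta\,\nu(B(x,s))$. Moreover, for every finite $j\le k$,
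\[
s\le a_j-2w_j,\qquad\nu(B_j)\le\eta^{-1}(1+\eta)^{-j}h(B(x,t)).
\]

Let $B(y,u)$ be as in the statement, so that $u\le w_0$. Suppose that $u\le w_j$ for some finite $j\le k$. Then $B(y,u)\subset B(x,s+2u)\subset B_j$. As this ball is heavy, \eqref{eq:doubling} gives $c_0(u/t)^Q\le\eta^{-1}(1+\eta)^{-j}$, whence $u\le w_{j+1}$. By induction $u\le w_j$ for all finite $j\le k$. If $k=\infty$ this is impossible, so there is no such ball. If $k<\infty$, then $u\le w_k$ gives $B(y,u)\subset S$.
\end{proof}

Let $c_1$ and $\Lambda$ be the constants of $\Cut(\lambda)$ for $b=b_0/2$. In this subsection put $A=2\Lambda$. Given $E$, numbers $\gamma',\rho>0$, and a ball $B$ of radius $r$, define
\[
G_\rho(B)=\{y\in AB:\ b_E(y,t)\ge\gamma'\text{ whenever }\rho\le t\le2Ar\}.
\]

\begin{lemma}\label{L:induction}
There are $\eta,\gamma'>0$ such that $\Hc_r(G_\rho(B))\ge\eta\,h(B)$ for every $E$, every $\rho>0$ and every balanced ball $B$ of radius $r$.
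\end{lemma}

\begin{proof}
We choose constants in the following order: a small $\eta$, then $\ve$ from Lemma~\ref{L:shell}, then a small $\delta$, and finally $\gamma'=c\delta$ with $c$ small. The constants $c,C$ below depend only on $D$, $\lambda$ and $A$.

Fix $E$ and $\rho$. If $2Ar<\rho$, then $G_\rho(B)=AB$ and the claim follows from \eqref{eq:content}. So it suffices to prove the claim for a ball $B$ of radius $r$, assuming it for all balanced balls of radius at most $r/2$.

Suppose that it fails for $B$. Then $G_\rho(B)$ is covered by balls $W_m=B(y_m,r_m)$ with $r_m\le r$ and $\sum_mh(W_m)<\eta\,h(B)$. Fix $C_0$ with $h(2AB')\le C_0h(B')$ for all balls $B'$, and let
\[
\nu=\frac{C_0}{\eta}\sum_mh(W_m)\,\delta_{y_m},\qquad\text{so that }\nu(X)\le C_0h(B).
\]
We shall construct a set $F$ that violates the cut condition.

\medskip\noindent\emph{Step 1: construction of $F$.}
Let $\mathcal T=\{2^{-n}r:0\le n\le J\}$, where $2^{-J}r\le\rho$. Call $x\in\Lambda B$ \emph{stopped} if $b_E(x,t)<\delta$ for some $t\in\mathcal T$, and let $t(x)$ be the largest such $t$. By \eqref{eq:compare} and the choice of $\gamma'$, every point of $\Lambda B$ that is not stopped belongs to $G_\rho(B)$.

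We choose balls $U_1,U_2,\dots$ successively. Among the stopped points outside $U_1\cup\dots\cup U_{k-1}$, let $x_k$ be one for which $t_k:=t(x_k)$ is largest. Let $\nu_k$ be the restriction of $\nu$ to the complement of $U_1\cup\dots\cup U_{k-1}$.
\begin{itemize}
\item If $\eta\,\nu_k(B(x_k,t_k))\le h(B(x_k,t_k))$, let $s_k$ and $S_k$ be given by Lemma~\ref{L:shell} for $\nu_k$ and $B(x_k,t_k)$.
\item Otherwise call $k$ \emph{overloaded}, and put $s_k=t_k/4$ and $S_k=\emptyset$.
\end{itemize}
Set $U_k=B(x_k,s_k)$ and $V_k=U_k\setminus\bigcup_{l<k}U_l$. The points $x_k$ are $2^{-J-3}r$-separated, so the process ends after finitely many steps. The numbers $t_k$ are non-increasing, and the disjoint sets $V_k$ cover the stopped points. The measure $\nu'=\sum_k\nu_k|_{S_k}$ satisfies
\begin{equation}\label{eq:gain}
\nu'(X)\le\eta\sum_k\nu_k(U_k)=\eta\sum_k\nu(V_k)\le\eta\,\nu(X).
\end{equation}
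Call $k$ \emph{empty} if $\theta_E(x_k,t_k)<\delta$ and \emph{full} if $\theta_E(x_k,t_k)>1-\delta$. Define $F=\bigcup_{k\text{ full}}V_k$.

\medskip\noindent\emph{Step 2: $F$ divides $B$.}
From the balls $B(x_k,t_k/4)$ with $k$ empty, select a disjoint subfamily whose triples cover their union. Summing over this subfamily, whose members lie in $AB$, we get
\[
\mu\Bigl(E\cap\bigcup_{k\text{ empty}}U_k\Bigr)\le\delta\sum\mu(B(x_k,t_k))\le C\delta\mu(B).
\]
The same bound holds for $X\setminus E$ and the full indices. The rest of $B$ lies in $\bigcup_mW_m$, which has measure at most $\eta\mu(B)$. Thus $\mu((E\triangle F)\cap B)\le(\eta+C\delta)\mu(B)$, and $b_F(B)\ge b_0/2$ for small $\eta$ and $\delta$. The cut condition gives
\begin{equation}\label{eq:lower}
\Hc_r(\partial F\cap\Lambda B)\ge c_1h(B).
\end{equation}

In Steps 3--5 we fix a point $z\in\partial F\cap\Lambda B$ outside $\bigcup_m2AW_m$. We show that $z$ lies in a $(\nu'+\eta\nu)$-heavy ball of radius at most $r$.

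\medskip\noindent\emph{Step 3: a small balanced ball containing $z$.}
Since $z\notin G_\rho(B)$, the point $z$ is stopped, so $z\in V_j$ for some $j$. The neighborhood $U_j$ of $z$ is covered by $V_1,\dots,V_j$. As $z\in\partial F$, there is $i<j$, of the type opposite to that of $j$, with $z\in\overline{V_i}$. Suppose that $i$ is empty and $j$ is full. In the other case replace $E$ by its complement in this step.

We have $t_j\le t_i$ and $d(x_i,x_j)<t_i/2$. Hence $B(x_j,t_i/2)\subset B(x_i,t_i)\subset B(x_j,2t_i)$, and
\[
\theta_E(x_j,t_i/2)\le D^2\delta<\tfrac12 .
\]
Both $\theta_E(x_j,t_j)$ and $\theta_E(x_j,t_j/2)$ are at least $1-D\delta>1/2$. So $t_j<t_i/2$, and by Lemma~\ref{L:balanced} there is $r'\in\mathcal T$ with $t_j<r'\le t_i/2$ such that $B'=B(x_j,r')$ is balanced. Note that $z\in U_j\subset B'$. Furthermore,
\[
b_0\,\mu(B')\le\mu(E\cap B')\le\delta\,\mu(B(x_i,t_i)).
\]
By \eqref{eq:doubling} this gives $r'\le C\delta^{1/Q}t_i$. We take $\delta$ so small that
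\begin{equation}\label{eq:small}
2Ar'\le\ve t_i .
\end{equation}

\medskip\noindent\emph{Step 4: the ball $B''=2AB'$ is $\nu$-heavy.}
We first check that $G_\rho(B')\subset G_\rho(B)$. Let $y\in G_\rho(B')$. Then $y\in AB$, because $x_j\in\Lambda B$ and $Ar'\le\Lambda r$. Only the radii $2Ar'<t\le2Ar$ remain to be considered. Let $t'$ be the largest element of $\mathcal T$ with $t'\le t/2$. Then $t'\ge r'>t(x_j)$, so $b_E(x_j,t')\ge\delta$. Also $B(x_j,t')\subset B(y,t)\subset B(x_j,8At')$. By \eqref{eq:compare} we obtain $b_E(y,t)\ge\gamma'$, as required.

Consequently the balls $W_m$ that meet $AB'$ cover $G_\rho(B')$. If one of them had $r_m>r'$, then $d(z,y_m)<(A+2)r_m\le2Ar_m$, contrary to the choice of $z$. So all of them have radius at most $r'$, and their centers lie in $B''$. Since $r'\le r/2$, the induction hypothesis gives
\[
\nu(B'')\ge\frac{C_0}{\eta}\,\Hc_{r'}(G_\rho(B'))\ge C_0h(B')\ge h(B'').
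\]

\medskip\noindent\emph{Step 5: the first ball $U_k$ that meets $B''$.}
Let $k$ be the least index with $U_k\cap B''\ne\emptyset$. Since $z\in B''\cap\overline{U_i}$, we have $k\le i<j$. By \eqref{eq:small}, the radius $u$ of $B''$ is at most $\ve t_k$. Its center $x_j$ is not in $U_k$, so $s_k\le d(x_k,x_j)<s_k+u$. By the minimality of $k$ we have $\nu_k(B'')=\nu(B'')$, so $B''$ is $\nu_k$-heavy.

If $k$ is not overloaded, Lemma~\ref{L:shell} gives $B''\subset S_k$, and therefore $B''$ is $\nu'$-heavy. If $k$ is overloaded, then $B(x_k,t_k)$ is $\eta\nu$-heavy, and it contains $z$ because $d(z,x_k)<s_k+2u<t_k$. This proves the assertion about $z$.

\medskip\noindent\emph{Step 6: conclusion.}
By \eqref{eq:content}, \eqref{eq:weak} and \eqref{eq:gain},
\[
\Hc_r(\partial F\cap\Lambda B)\le C\sum_mh(W_m)+C\bigl(\nu'(X)+\eta\,\nu(X)\bigr)\le C\eta\,h(B).
\]
The constant does not depend on $\eta$. For $\eta<c_1/C$ this contradicts \eqref{eq:lower}.
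\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:key}]
The compact sets $\overline{G_\rho(B)}$ decrease, as $\rho\to0^+$, to a set $K\subset2AB$. Every open cover of $K$ covers one of them, so $\Hc_r(K)\ge\eta\,h(B)$. Given $y\in K$ and $t\le r$, choose $y'\in G_{t/2}(B)$ with $d(y,y')<t/2$. Then $B(y',t/2)\subset B(y,t)\subset B(y',2t)$, so $b_E(y,t)\ge\gamma'/D^2$. Take $\gamma=\gamma'/D^2$ and $A_0=2A$.
\end{proof}

From now on $\gamma$ is the constant of Theorem~\ref{T:key}. For $f\in L^1_{loc}(X,\mu)$ and $U$ open, Lemma~\ref{L:meas} allows us to define
\begin{equation}\label{eq:Df}
\|Df\|(U)=\int_{\mathbb R}\Hc(\Sigma_\gamma E_t\cap U)\,dt .
\end{equation}
If $\|Df\|(X)<\infty$, then by the monotone class theorem the same formula defines a finite Borel measure. Theorem~\ref{T:DGF} will show that this agrees with the definition in the introduction.

\subsection{Poincar\'e inequality}

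\begin{theorem}\label{T:PI}
Let $A_1=2A_0+1$. For every ball $B$ of radius $r$, every measurable $E$ and every $f\in L^1_{loc}(X,\mu)$,
\begin{gather}
\min\{\mu(B\cap E),\mu(B\setminus E)\}\le Cr^\lambda\,\Hc(\Sigma_\gamma E\cap A_1B),\label{eq:reliso}\\
\int_B|f-f_B|\,d\mu\le\frac1{\mu(B)}\int_B\int_B|f(x)-f(y)|\,d\mu(x)\,d\mu(y)\le Cr^\lambda\|Df\|(A_1B).\label{eq:PI}
\end{gather}
\end{theorem}

\begin{proof}
We use the covering argument behind the boxing inequality, see \cite{KKST}. By symmetry assume $\mu(B\cap E)\le\mu(B)/2$. For $x\in B$ we have $B\subset B(x,2r)\subset4B$, so $\theta_E(x,2r)\le1-b_0$. By Lemma~\ref{L:balanced}, almost every $x\in B\cap E$ is the center of a balanced ball of radius at most $2r$. Select among these a family $B_i$ such that the balls $A_0B_i$ are disjoint and the balls $5A_0B_i$ cover almost all of $B\cap E$. By Theorem~\ref{T:key},
\[
\mu(B\cap E)\le Cr^\lambda\sum_ih(B_i)\le Cr^\lambda\sum_i\Hc(\Sigma_\gamma E\cap A_0B_i)\le Cr^\lambda\,\Hc(\Sigma_\gamma E\cap A_1B).
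\]
The double integral in \eqref{eq:PI} equals $2\int_{\mathbb R}\mu(B\cap E_t)\mu(B\setminus E_t)\,dt$. So \eqref{eq:PI} follows from \eqref{eq:reliso}.
\end{proof}

\subsection{Locality property and co-area formula}

\begin{theorem}\label{T:local}
For every $f\in L^1_{loc}(X,\mu)$, every open set $U$ and every $r>0$,
\begin{equation}\label{eq:twosided}
\|Df\|(U)\le C\,\Var(f;U),\qquad
\int_U\M_rf\,d\mu\le C\,\|Df\|\bigl(\{x:d(x,U)<2A_1r\}\bigr).
\end{equation}
In particular \eqref{eq:locball} holds, and
\[
\sup_{r>0}\int_X\M_rf\,d\mu\simeq\Var(f)\simeq\|Df\|(X).
\]
\end{theorem}

\begin{proof}
The first inequality is a packing argument; compare \cite[Section 4.3]{ABCRST2}. Let $E$ be measurable and let $K\subset\Sigma^n_\gamma E\cap U$ be compact. For small $r$ take a maximal $r$-separated set $\{y_i\}$ in $K$. The balls $B_i=B(y_i,r/2)$ are disjoint and lie in $U$. For $x\in B_i$ we have $B_i\subset B(x,r)\subset4B_i$, so $\M_r\one_E(x)\ge\gamma D^{-2}r^{-\lambda}$. Hence
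\[
\Hc_r(K)\le\sum_ih(2B_i)\le C\int_U\M_r\one_E\,d\mu .
\]
Letting $r\to0^+$ and exhausting $\Sigma_\gamma E\cap U$ by such sets $K$, we get $\Hc(\Sigma_\gamma E\cap U)\le C\,\Var(\one_E;U)$. Since $\M_rf=\int_{\mathbb R}\M_r\one_{E_t}\,dt$, Fatou's lemma along a sequence realizing $\Var(f;U)$ gives the first inequality.

For the second, take a maximal $r$-separated set $\{y_i\}$ in $U$. Applying \eqref{eq:PI} to $B(y_i,2r)$ gives
\[
\int_{B(y_i,r)}\M_rf\,d\mu\le C\,\|Df\|(B(y_i,2A_1r)).
\]
The balls on the left cover $U$, and those on the right have bounded overlap.
\end{proof}

\begin{remark}\label{R:critical}
If $f\in KS^{\lambda',1}(X)$ with $\lambda'>\lambda$, then $\Var(f)=0$, so $f$ is constant by \eqref{eq:twosided} and \eqref{eq:PI}. Hence $\lambda=\lambda_1^\#$ as soon as $KS^{\lambda,1}(X)$ contains a non-constant function. Our class $BV(X)$ is then the one defined in \cite{ABCRST3}.
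\end{remark}

\subsection{Sets of finite perimeter}

\begin{theorem}[De Giorgi--Federer theorem]\label{T:DGF}
Let $E$ be measurable and $U$ open. If $\Hc(\Sigma_\gamma E\cap U)<\infty$, then $\Hc((\partial^*E\setminus\Sigma_\gamma E)\cap U)=0$. Consequently $\Sigma_\gamma$ may be replaced by $\partial^*$ in \eqref{eq:Df}, and for every measurable $E$,
\[
P(E)\simeq\Hc(\Sigma_\gamma E)=\Hc(\partial^*E)\in[0,\infty].
\]
\end{theorem}

\begin{proof}
Let $\sigma$ be the restriction of $\Hc$ to $\Sigma_\gamma E\cap U$, a finite Borel measure. By Lemma~\ref{L:balanced} and \eqref{eq:reliso}, every point of $(\partial^*E\setminus\Sigma_\gamma E)\cap U$ belongs to one of the sets
\[
N_k=\Bigl\{x\notin\Sigma_\gamma E:\ \limsup_{r\to0^+}\frac{\sigma(B(x,r))}{h(B(x,r))}>\frac1k\Bigr\}.
\]
Let $O\supset X\setminus\Sigma_\gamma E$ be open. Then $N_k$ is covered by arbitrarily small balls that are heavy for $k\sigma|_O$, so $\Hc(N_k)\le Ck\,\sigma(O)$ by \eqref{eq:weak}. By outer regularity $\sigma(O)$ can be made arbitrarily small. Thus $\Hc(N_k)=0$, which proves the first claim. The rest follows from $\Sigma_\gamma E\subset\partial^*E$ and Theorem~\ref{T:local} with $f=\one_E$.
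\end{proof}

\subsection{Sobolev and trace inequalities}

\begin{theorem}\label{T:trace}
Let $X$ be Ahlfors $d_H$-regular and $\lambda\le d_H$. Then $\Hc_\infty(E^*)\le CP(E)$ whenever $\mu(E)<\infty$. If $q\ge1$ and $m$ is a Borel measure with $m(B(x,r))\le r^{q(d_H-\lambda)}$ for all $x$ and $r$, then
\[
\int_0^\infty m\bigl(\{|f|>t\}^*\bigr)^{1/q}\,dt\le C\,\Var(f),\qquad f\in BV(X).
\]
\end{theorem}

\begin{proof}
Choose $R$ with $\theta_E(x,R)\le1/2$ for all $x$. The set $E$ has density one at every point of $E^*\setminus\partial^*E$, so each such point is the center of a balanced ball of radius at most $R$. The covering argument of Theorem~\ref{T:PI} gives $\Hc_\infty(E^*\setminus\partial^*E)\le C\Hc(\Sigma_\gamma E)$. Theorem~\ref{T:DGF} then gives the first claim.

The growth condition implies $m(Z)^{1/q}\le C\Hc_\infty(Z)$ for Borel sets $Z$. Hence $m(\{|f|>t\}^*)^{1/q}\le C\Hc(\Sigma_\gamma\{|f|>t\})$ for $t>0$. Integrate in $t$, and use Theorem~\ref{T:local} and $\Var(|f|)\le\Var(f)$.
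\end{proof}

The left side dominates the $L^q(m)$ norm of the approximate upper limit of $|f|$. The two Sobolev inequalities of \cite{ABCRST3} are the cases $m=c\mu$, $q=d_H/(d_H-\lambda)$ when $\lambda<d_H$, and $m=\delta_x$ when $\lambda=d_H$.

\subsection{BV measures}

A \emph{BV measure} of $f\in BV(X)$ is a vague limit of $\M_{r_n}f\,d\mu$ along some sequence $r_n\to0^+$.

\begin{theorem}\label{T:measures}
Let $f\in BV(X)$ and let $\omega$ be a BV measure of $f$. Then for all Borel sets $Z$,
\[
\omega(Z)\simeq\|Df\|(Z)=\int_{\mathbb R}\Hc(\partial^*E_t\cap Z)\,dt .
\]
If $X$ is geodesic and $\lambda>1$, then $\omega$ is singular with respect to $\mu$.
\end{theorem}

\begin{proof}
Let $K\subset V\subset\overline V\subset U$, with $K,\overline V$ compact and $V,U$ open. By \eqref{eq:twosided} and vague convergence,
\[
\|Df\|(K)\le C\,\Var(f;V)\le C\omega(\overline V)\le C\omega(U),\qquad
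\omega(K)\le\liminf_n\int_V\M_{r_n}f\,d\mu\le C\|Df\|(U).
\]
The first claim follows from the regularity of both measures and Theorem~\ref{T:DGF}.

For the second we use a chaining argument, in the spirit of the proof of singularity of energy measures in \cite{KM}. Let $Y_M$ be the set of Lebesgue points $x$ of $f$ with $\|Df\|(B(x,r))\le M\mu(B(x,r))$ for all $r$. These sets exhaust $X$ up to a $\mu$-null set. Applying \eqref{eq:PI} to dyadic sequences of balls gives $|f(x)-f(y)|\le CMd(x,y)^\lambda$ for $x,y\in Y_M$. By Egorov's theorem, almost all of $Y_M$ is a countable union of compact sets $K$ on which the density of $Y_M$ tends to one uniformly. It suffices to show that $\|Df\|(K)=0$ for each such $K$.

Fix $n$. For small $r$, every ball of radius $r/n$ centered within distance $2r$ of $K$ meets $Y_M$. So points $x,y\in K$ with $d(x,y)\le2r$ are joined by $n$ steps in $Y_M$, each of length at most $4r/n$. Hence $|f(x)-f(y)|\le CMn^{1-\lambda}r^\lambda$.

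Cover $K$ by balls $B_i$ of radius $r$ with $r$-separated centers in $K$, and let $I_i$ be the smallest closed interval containing $f(K\cap B_i)$. A Lebesgue point $x\in\partial^*E_t$ has $f(x)=t$. Therefore $\Hc_r(K\cap\partial^*E_t)\le\sum_ih(B_i)\one_{I_i}(t)$. The integral of the right side is at most $CMn^{1-\lambda}\sum_i\mu(B_i)$, and the last sum stays bounded as $r\to0^+$. By Fatou's lemma $\|Df\|(K)\le C_KMn^{1-\lambda}$. Let $n\to\infty$.
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Fractional spaces and their products}

Let $X$ be geodesic and Ahlfors $d_H$-regular, and take $\lambda=d_H$. This covers the unbounded nested fractals as they are considered in \cite[Section 5.1]{ABCRST3}, for which $\lambda_1^\#=d_H$. Here $h(B)\simeq1$, so $\Hc$ is comparable to counting measure. The condition $\Cut(d_H)$ holds because balls are connected.

A point $x$ is a \emph{local cut point} if $U\setminus\{x\}$ is disconnected for some connected open set $U\ni x$.

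\begin{theorem}\label{T:fractional}
In this setting $P(E)\simeq\#\partial^*E$ for every measurable set $E$. Moreover, the following are equivalent:
\begin{enumerate}
\item $X$ has at most countably many local cut points;
\item all BV measures are purely atomic;
\item every non-constant continuous function has infinite variation.
\end{enumerate}
These properties hold on the unbounded Sierpinski gasket.
\end{theorem}

\begin{proof}
The formula for $P(E)$ is Theorem~\ref{T:DGF}. Suppose that $\partial^*E$ is finite and $x\in\partial^*E$. Let $U$ be a ball about $x$ containing no other point of $\partial^*E$. By \eqref{eq:reliso}, each point of $U\setminus\{x\}$ has a neighborhood in which either $E$ or its complement is null. Both cases occur, since $x\in\partial^*E$. So $x$ is a local cut point.

Under (1), therefore, $\|Df\|$ is carried by a countable set whenever $\Var(f)<\infty$. This gives (2). If $f$ is continuous, then $\partial^*E_t\subset\{f=t\}$, so $\|Df\|$ has no atoms. It must then vanish, and \eqref{eq:PI} gives (3).

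Now suppose that (1) fails. We construct a non-zero continuous BV function of compact support. This contradicts (3), and also (2), since its BV measures are non-zero and have no atoms.

By separability there are a ball $W$ and points $a,b\in W$ that are separated in $W$ by uncountably many single points. Let $\alpha:[0,1]\to W$ be an arc from $a$ to $b$. The set $T$ of $\tau\in(0,1)$ for which $\alpha(\tau)$ separates $a$ from $b$ in $W$ is uncountable and closed in $(0,1)$. For $\tau\in T$ let $F_\tau$ be the component of $a$ in $W\setminus\{\alpha(\tau)\}$. These sets increase with $\tau$, and the boundary of $F_\tau$ in $W$ is $\{\alpha(\tau)\}$.

Let $y\in F_{\tau'}\setminus F_\tau$ be at distance $\ve>0$ from $\{\alpha(\tau),\alpha(\tau')\}$. Moving from $y$ toward the center of $W$, we find a ball of radius $\ve/2$ in $W\cap B(y,\ve)$ whose closure contains $y$. By connectedness this ball lies in $F_{\tau'}\setminus F_\tau$. Hence
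\[
\ve^{d_H}\le C\bigl(\mu(F_{\tau'})-\mu(F_\tau)\bigr).
\]
Choose a Cantor set $T_0\subset T$ consisting of continuity points of the monotone function $\tau\mapsto\mu(F_\tau)$, and put $\tau_0=\min T_0$. After replacing $T_0$ by a small piece of itself, the last inequality shows that all the sets $F_\tau\setminus F_{\tau_0}$, $\tau\in T_0$, lie in one compact subset of $W$. Each of them has at most two boundary points. Take a non-zero finite signed measure $\sigma$ on $T_0$, without atoms and with $\sigma(T_0)=0$, and put
\[
f=\int\one_{F_\tau}\,d\sigma(\tau)=\int\one_{F_\tau\setminus F_{\tau_0}}\,d\sigma(\tau).
\]
This function has compact support and lies in $BV(X)$ by Theorem~\ref{T:local}. It is continuous by dominated convergence, because a given point of $W$ is a discontinuity of $\one_{F_\tau}$ for at most one $\tau$. It is non-zero because $f(\alpha(\tau))=\sigma((\tau,1])$.

Finally, let $x$ be a point of the gasket that is not a vertex of any cell. It is interior to nested cells $\Delta_1\supset\Delta_2\supset\cdots$. The two subcells of $\Delta_k$ other than $\Delta_{k+1}$ form a connected set $Z_k$. Each of $Z_k$ and $Z_{k+1}$ contains two of the three vertices of $\Delta_{k+1}$, so they meet. Thus $\Delta_n\setminus\{x\}=\bigcup_{k\ge n}Z_k$ is connected for all $n$, and $x$ is not a local cut point. So (1) holds.
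\end{proof}

By Proposition~\ref{P:product} the product $X^n$ also satisfies $\Cut(d_H)$. Hence the perimeter of $E\subset X^n$ is comparable to the $(n-1)d_H$-dimensional Hausdorff measure of $\partial^*E$.

\subsection{The Sierpinski carpet}

Let $K\subset[0,1]^2$ be the standard carpet and $Y=\bigcup_{n\ge0}3^nK$. We give $Y$ its Hausdorff measure and its geodesic metric, which is comparable to the Euclidean one. Put
\[
d_H=\frac{\log8}{\log3},\qquad s=\frac{\log2}{\log3},\qquad\lambda=d_H-s .
\]
The next proof uses the familiar Cantor families of segments in the carpet; compare \cite{BBE,GS}.

\begin{proposition}\label{P:carpet}
The space $Y$ satisfies $\Cut(\lambda)$ and has BV cutoff functions. In particular, $P(E)$ is comparable to the $s$-dimensional Hausdorff measure of $\partial^*E$.
\end{proposition}

\begin{proof}
A cell of side $\ell$ is crossed by a family of horizontal segments and a family of vertical segments, each indexed by the middle-third Cantor set with its natural probability measure. A ball of radius $\rho$ meets a proportion at most $C(\rho/\ell)^s$ of each family.

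Let $B$ have radius $r$, let $b_F(B)\ge b$, and let balls $B_i=B(x_i,r_i)$ with $r_i\le r$ cover $\partial F\cap\Lambda B$, where $\Lambda$ is a large constant. We consider only cells in $\Lambda B$ of side less than $3r$. Call a cell \emph{clear} if less than a quarter of each family meets $\partial F$. The remaining segments of a clear cell form a connected set, which lies in $F$ or in its complement. This assigns a color to the cell. Two clear cells of equal size with a common side have the same color. So do a clear cell and a clear corner child of it. Hence, if a cell and its eight children are clear, they all have one color.

Call a cell $\Delta$ of side $\ell$ \emph{bad} if $\sum_{B_i\cap\Delta\ne\emptyset}r_i^s\ge\ve\ell^s$. For a small constant $\ve$, a cell that is not bad is clear, and so are its children. A bad cell lies either in some $CB_i$, or in a ball of radius $C\ell$ that is heavy for $C\sum_ir_i^s\delta_{x_i}$. By \eqref{eq:content} and \eqref{eq:weak}, the bad cells and the balls $B_i$ together cover a set of measure at most $Cr^\lambda\sum_ir_i^s$.

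The cells with side in $[r,3r)$ that meet $B$ can be linked by cells of the same size in $\Lambda B$, consecutive ones sharing a side. If any of these cells is bad, then $\sum_ir_i^s\ge\ve r^s$ and we are done. Otherwise they have a common color, say that of $F$. A point of $B$ that lies in no bad cell then lies in arbitrarily small cells of this color, and so in $\overline F$. Hence $b\mu(B)\le\mu(B\setminus F)\le Cr^\lambda\sum_ir_i^s$. This proves $\Cut(\lambda)$.

Inside a cell of side $\ell$, the $\rho$-neighborhood of either midline has measure at most $C(\ell/\rho)^s\rho^{d_H}=C\ell^s\rho^\lambda$. Take $\ell$ comparable to a small multiple of $r$, and consider the grid formed by these midlines. The indicator of the union of the grid squares that meet $B$ is a BV cutoff function for $B$.
\end{proof}

\subsection{A space on which locality fails}

\begin{theorem}\label{T:counter}
There is a geodesic sub-Gaussian Dirichlet space $X$ with $\lambda_1^\#<d_H$ such that, for $\lambda=\lambda_1^\#$, the class $BV(X)$ is dense in $L^1(X,\mu)$ and contains functions $\one_{E_n}$ with
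\[
\sup_nP(E_n)<\infty,\qquad\mu(E_n)\to\infty,\qquad\sup_{r>0}\int_X\M_r\one_{E_n}\,d\mu\to\infty .
\]
Thus both \eqref{eq:locality} and the isoperimetric inequality of \cite{ABCRST3} fail on $X$.
\end{theorem}

We use two known facts.
\begin{itemize}
\item The carpet $K$ carries a self-similar local regular resistance form $\DF_K$ \cite{BB92,KZ,BBKT}. Sum it over the unit cells of $Y$, or of a cell of $Y$ of side $3^n$. The resulting effective resistance satisfies $R(x,y)\le C|x-y|^\beta$, where $\beta=d_W-d_H>0$ and $d_W>2$. For every $x$ and $r$ there is a function equal to $1$ at $x$, vanishing off $B(x,r)$, with energy at most $Cr^{-\beta}$. By scaling the constants do not depend on $n$.
\item A local regular resistance form on a complete geodesic Ahlfors $d_H$-regular space, with $R\simeq d^\beta$, has a continuous heat kernel with the two-sided bounds \eqref{eq:HK} for $d_W=d_H+\beta$. See \cite[Theorem 15.10]{Kig}, and also \cite{Kum}.
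\end{itemize}

\begin{proof}
Keep the notation $Y,d_H,s,\lambda$ of the previous subsection. For $n\ge1$ let $\Delta_n=3^n((2,0)+K)$. These are disjoint cells of $Y$. Let $J_n$ be the unit cell at the lower left corner of $\Delta_n$. Form $X$ by attaching to $Y$, for each $n$, a second copy $K_n$ of $\Delta_n$, glued along $J_n$ only. Give $X$ the length metric and the Hausdorff measure. The natural projection $\pi:X\to Y$ is $1$-Lipschitz and at most two-to-one, and $X$ is complete, geodesic and Ahlfors $d_H$-regular. For continuous $f$, let $\DF(f,f)$ be the sum of $\DF_K$ over the unit cells of $X$.

We claim that $R\simeq d^\beta$ on $X$. The upper bound holds within $Y$ and within each $K_n$. It follows in general from the triangle inequality for $R$, since a geodesic that leaves $K_n$ passes through $J_n$. For the lower bound note that
\[
d(x,y)\le C\max\{|\pi x-\pi y|,\ d(x,Y),\ d(y,Y)\}.
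\]
If the first term is largest, compose with $\pi$ a function on $Y$ that equals $1$ at $\pi x$ and $0$ at $\pi y$. This at most doubles its energy. If $d(x,Y)$ is largest, then $x\in K_n$ for some $n$. Use a function on $K_n$ that equals $1$ at $x$ and vanishes beyond distance $\frac12\min\{d(x,Y),d(x,y)\}$, and extend it by zero. The third case is symmetric. This proves the claim. The same functions separate points and have compact support, so $\DF$ is a local regular resistance form. Hence $X$ is a sub-Gaussian Dirichlet space.

Let $f\in KS^{\lambda',1}(X)$ with $\lambda'>\lambda$. By Proposition~\ref{P:carpet}, \eqref{eq:twosided} and \eqref{eq:PI}, the function $f$ is constant on $Y$. It is also locally constant on $K_n$ minus its outer square, which is a connected set of full measure in $K_n$. The constants agree on $J_n$, so $f$ is constant.

On the other hand, consider the squares of the midline grids. Their preimages under $\pi$ have indicators in $KS^{\lambda,1}(X)$, and so do their copies in $K_n$ that lie at positive distance from $J_n$. These indicators span a dense subspace of $L^1(X,\mu)$. So $\lambda_1^\#=\lambda$ and $BV(X)$ is dense.

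Let $E_n$ be the part of $K_n$ outside the square of side $3/2$ at the glued corner. Its boundary lies on midlines of a fixed number of unit cells. Hence $\one_{E_n}\in BV(X)$ and $P(E_n)\le C$. However, $\mu(E_n)\simeq8^n$. For $r=C3^n$ and $x\in E_n$ the ball $B(x,r)$ contains $\Delta_n$, which is disjoint from $E_n$. So $\M_r\one_{E_n}\ge c4^{-n}$ on $E_n$, and $\int_X\M_r\one_{E_n}\,d\mu\ge c2^n$.
\end{proof}

\end{document}
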